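\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{$R_{pA}$ with Gluon Number Fluctuations Beyond Diffusive Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the high energy limit of $R_{pA}$ along every ray of the
$(\ln k_\perp^2,Y)$ plane for a class of fixed coupling evolutions with gluon
number fluctuations. The class includes a lattice BK equation with the full
kernel and any noise strength. The limit is set by an isolated Regge pole and
ranges from $A^{-2/3}$ to $1$, with total gluon shadowing on exactly one ray.
\end{abstract}

Our subject is the nuclear modification factor
\begin{equation}
R_{pA}=\frac{\langle h_A(k_\perp,Y)\rangle}
{A^{1/3}\,\langle h_p(k_\perp,Y)\rangle}\ ,
\label{R}
\end{equation}
built from the event-averaged unintegrated gluon distributions of a nucleus and
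a proton at transverse momentum $k_\perp$ and rapidity $Y$. The coupling is
fixed, and we put $\rho=\ln(k_\perp^2/k_0^2)$, $t=\bar\alpha_sY$ and
$\Delta=\ln A^{1/3}$.

Mean field evolution by the Balitsky--Kovchegov (BK) equation gives
{\em partial shadowing} just above the saturation line,
$R_{pA}\simeq A^{(\gamma_0-1)/3}$ with $\gamma_0=0.6275$~\cite{Mueller,IIT}. At
larger momenta the BFKL saddle point takes the place of $\gamma_0$~\cite{IIT}.

Gluon number fluctuations turn $\rho_s=\ln(Q_s^2/k_0^2)$ into a random variable
with variance $\sigma^2\propto Y$~\cite{MS,IMM,IT}. Kozlov, Shoshi and
Xiao~\cite{KSX} averaged a rigid front over a Gaussian distribution of $\rho_s$
(see also~\cite{IMS}). With $\langle\rho_s\rangle$ referring to the proton,
they found
\begin{equation}
R_{pA}\simeq A^{-1/3}\exp\left[\frac{\Delta}{\sigma^2}
\left(\rho-\langle\rho_s\rangle-\frac{\Delta}{2}\right)\right]
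\label{Gauss}
\end{equation}
in the window $\sigma\ll\rho-\langle\rho_s\rangle\ll\gamma_0\sigma^2$. This
tends to $A^{-1/3}$, which they called {\em total gluon shadowing}. Marquet,
Soyez and Xiao~\cite{MSX} went beyond the Gaussian for the dipole amplitude,
with a saddle point method close to the one used below. Their input was again a
rigid front, together with the phenomenological weak noise cumulants
of~\cite{BDMM}. Later work on nuclei with fluctuations treats the saturation
scale~\cite{MM} and the $S$-matrix deep in saturation~\cite{Levin}. We know of
no derivation of (\ref{Gauss}) from an evolution equation, and of no formula for
$R_{pA}$ with fluctuations outside its window. We supply both, without assuming
a front shape, a distribution of $\rho_s$, or weak noise.

As in~\cite{IMM,EGM}, fluctuations enter through the discreteness of the
amplitude. For a dipole of size $r_\perp$, divide $\ln(1/r_\perp^2k_0^2)$ into
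bins $x\in\delta\mathbb{Z}$ of $N$ cells each, with $N/\delta\sim1/\alpha_s^2$.
Any $\delta>0$ and $N\ge1$ are allowed. A cell is black or white, $n_x$ counts
the black cells of bin $x$, and the amplitude is $T_x=1-S_x=n_x/N$. An
{\em event} is a sequence $(n_x)$ equal to $N$ far to the left and to $0$ far to
the right. Let $X$ be its last non-empty bin, $L$ the last bin up to which all
bins are full, and $W=X-L$ the width of the front.

The evolution is a translation invariant Markov process in which
$n_x\to n_x\pm1$ at finite rates $q^\pm_x$. The rates may depend on the event in
any way, provided that for some positive constants $c$, $C$ and $d_0$
\begin{eqnarray}
c\,e^{X-x}\le q_x^+\le C\,e^{X-x}\qquad&\mbox{if }x>X\ ,\label{H1}\\
q_x^+\ge c\sum_{y\ge x}n_y&\mbox{if }n_x<N\ ,\label{H2}\\
q_x^-\le C\ ,\quad\mbox{and}\quad q_x^-=0&\mbox{if }x\le L-d_0\ .\label{H3}
\end{eqnarray}
Condition (\ref{H1}) is colour transparency and reflects the pole of the BFKL
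eigenvalue at $\gamma=1$. Condition (\ref{H2}) reflects the pole at $\gamma=0$,
which is also the origin of the Levin--Tuchin law~\cite{LT}. By (\ref{H3}),
losses are bounded and the black region erodes only at its edge.

The main example is the following {\em stochastic BK evolution}. Let a dipole of
unit size split into $\zeta$ and $1-\zeta$, where $\zeta\in\mathbb{C}$ and
$|\zeta|\le|1-\zeta|$, and write $\zeta/(\zeta-1)=e^{-\ell/2+i\phi}$. The leading
order kernel $d^2\zeta/(\pi|\zeta|^2|1-\zeta|^2)$ becomes $d\ell\,d\phi/2\pi$,
with $\ell>0$. The larger daughter is displaced in $x$ by
$a_0=\ln|1-e^{-\ell/2+i\phi}|^2$, and the smaller one by $a_0+\ell$. On the
lattice we use
\[
a=\delta\lfloor a_0/\delta+U\rfloor\ ,\qquad
b=\delta\lfloor (a_0+\ell)/\delta+U\rfloor\ ,
\]
where $U\in[0,1)$ is the position of the parent in its bin. At rate
$dM=d\ell\,d\phi\,dU/2\pi$, each cell of bin $x$ inspects a random cell of bin
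$x+a$ (itself, if $a=0$) and a random cell of bin $x+b$. It becomes black if
either is black, and white otherwise. Then
\begin{equation}
\partial_t\langle T_x\rangle=\int dM\,
\langle T_{x+a}+T_{x+b}-T_x-T_{x+a}T_{x+b}\rangle
\label{BK}
\end{equation}
holds exactly. This is the first Balitsky equation on the lattice. The equation
for $\langle T_xT_y\rangle$ has the extra term
$\delta_{xy}\langle q^+_x+q^-_x\rangle/N^2$, which in the dilute regime is linear
in $\langle T\rangle$ and of order $1/N$. It is a local Pomeron splitting term,
as in~\cite{IT}, and generates Pomeron loops. Conditions
(\ref{H1})--(\ref{H3}) are verified in \ref{appC}.

To pass to momentum space, put $g_x=T_x-T_{x+\delta}$, so that $\sum_xg_x=1$,
and interpolate each event by
$T(r_\perp)=\sum_xg_x[1-\exp(-r_\perp^2k_0^2e^x/4)]$. Up to a constant factor,
the Fourier transform of $\nabla^2T$ used in~\cite{KSX} is then
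\begin{equation}
h(\rho)=\sum_xw(\rho-x)\,g_x\ ,\qquad w(u)=\exp(u-e^u)\ .
\label{h}
\end{equation}
Nothing depends on this particular interpolation. We allow any $w\ge0$ such
that, for some $\eta\ge0$,
\begin{equation}
\fl c\,e^{\eta u}\le w(u)\le C(1+|u|)\,e^{\eta u}\quad(u\le0)\ ,\qquad
w(u)\le Ce^{-u}\quad(u>0)\ .
\label{w}
\end{equation}
The distribution (\ref{h}) has $\eta=1$. The Weizs\"acker--Williams distribution,
with $w(u)=\Gamma(0,e^u)$, and the amplitude itself have $\eta=0$.

A target $B=p,A$ is an arbitrary initial ensemble of events with
$\langle e^{\beta X-\theta L}\rangle<\infty$ for all $0<\beta<1$ and $\theta>0$.
Colouring the cells independently with the McLerran--Venugopalan amplitude as
probability gives such an ensemble. We call the nucleus {\em rescaled} if its
ensemble is that of the proton shifted by $\Delta\in\delta\mathbb{Z}$. This is
the situation described by (\ref{Gauss}). From now on $c$ and $C$ are generic
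positive constants, which may depend on the evolution and the targets.

The mechanism behind our results is that a front cannot stay wide. By
(\ref{H2}), the region behind its tip fills up quickly however large it is. The
shape therefore forgets its past, even in rare events which are unusually fast or
slow, and only the position remembers the target. This is seen in the moments
$V_\gamma=\sum_xe^{\gamma x}g_x$, which play the role of $(Q_s/k_0)^{2\gamma}$.

\begin{theorem}\label{T1}
Under (\ref{H1})--(\ref{H3}) there are real analytic functions $\omega$, $\Pi>0$
and $r_B>0$ on $-\infty<\gamma<1$, of which only $r_B$ depends on the target,
such that
\begin{equation}
\langle V_\gamma\rangle_B=e^{t\omega(\gamma)}
\left[\Pi(\gamma)\,r_B(\gamma)+O(e^{-ct})\right]
\label{pole}
\end{equation}
locally uniformly in $\gamma$. They satisfy $\omega(0)=0$, $\Pi(0)=r_B(0)=1$,
$\omega''>0$, and $\omega'\to\infty$ as $\gamma\to1$. For a rescaled nucleus
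$r_A=e^{\gamma\Delta}r_p$.
\end{theorem}

With all loops included, the leading singularity is thus an isolated Regge pole
with a factorized residue. The mean speed and the diffusion coefficient of the
front are $\lambda=\omega'(0)$ and $D=\omega''(0)$, so that $\sigma^2\simeq Dt$.
To a ray $\rho=vt$ we assign the anomalous dimension $\gamma_*(v)\in[-\eta,1)$
defined by
\begin{equation}
\omega'(\gamma_*)=\max\{v,\ \omega'(-\eta)\}\ .
\label{gstar}
\end{equation}

\begin{theorem}\label{T2}
Under (\ref{H1})--(\ref{H3}), as $t\to\infty$ and uniformly for bounded
$v=\rho/t$,
\begin{equation}
R_{pA}=\frac{1}{A^{1/3}}\,\frac{r_A(\gamma_*)}{r_p(\gamma_*)}
\left[1+O\left(\sqrt{\ln t/t}\,\right)\right].
\label{main}
\end{equation}
The relative error is $O(1/t)$ if $\gamma_*$ stays away from $-\eta$. For a
rescaled nucleus,
\begin{equation}
R_{pA}\to A^{(\gamma_*(v)-1)/3}\ .
\label{power}
\end{equation}
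Moreover, the total variation distance between the evolved ensembles of the
nucleus and the proton is
\begin{equation}
\sup_{\cal S}|P_A({\cal S})-P_p({\cal S})|
=\frac{|r_A'(0)-r_p'(0)|}{\sqrt{2\pi Dt}}+O(1/t)\ ,
\label{TV}
\end{equation}
where ${\cal S}$ runs over all sets of events.
\end{theorem}

For the distribution (\ref{h}) and a rescaled nucleus this gives the complete
phase diagram:
\begin{center}
\begin{tabular}{lll}
\hline
ray & $\gamma_*$ & limit of $R_{pA}$\\
\hline
$v\le\omega'(-1)$ & $-1$ & $A^{-2/3}$\\
$\omega'(-1)<v<\lambda$ & rises from $-1$ to $0$ & rises from $A^{-2/3}$ to $A^{-1/3}$\\
$v=\lambda$ & $0$ & $A^{-1/3}$ (total shadowing)\\
$v>\lambda$ & rises from $0$ to $1$ & rises from $A^{-1/3}$ to $1$\\
\hline
\end{tabular}
\end{center}
Near $v=\lambda$ one has $\gamma_*\simeq(\rho-\lambda t)/Dt$, so (\ref{Gauss}) is
the linearization of (\ref{power}), up to terms of order $1/t$. Total shadowing
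holds if and only if $\rho-\lambda t=o(t)$, on either side of the saturation
line. In that region it holds for any two targets, because $r_B(0)=1$. On other
rays the initial conditions survive through $r_B$. For the
Weizs\"acker--Williams distribution $\gamma_*$ freezes at $0$, and total
shadowing extends to all $v\le\lambda$. Equation (\ref{TV}) strengthens total
shadowing from one average to the whole ensemble: asymptotically, no measurement
on a single event can tell the nucleus from the proton.

For the stochastic BK evolution we can also locate the fixed $k_\perp$ limit and
connect to the mean field. Let
\[
\chi(\gamma)=\int dM\,(e^{-\gamma a}+e^{-\gamma b}-1)\ ,\qquad0<\gamma<1\ ,
\]
be the lattice BFKL eigenvalue, and let $v_0=\chi(\gamma_0)/\gamma_0$ be the
minimum of $\chi/\gamma$. These tend to their continuum values as $\delta\to0$.

\begin{theorem}\label{T3}
For the stochastic BK evolution $\lambda>0$ for all $N$ and $\delta$. As
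$N\to\infty$ at fixed $\delta$,
\begin{equation}
\omega(\gamma)\to\left\{
\begin{array}{ll}
v_0\gamma\ ,&\gamma\le\gamma_0\ ,\\
\chi(\gamma)\ ,&\gamma_0\le\gamma<1\ ,
\end{array}\right.
\label{weak}
\end{equation}
and $\omega'$ converges to the derivative of this limit.
\end{theorem}

Fixed $k_\perp$ corresponds to $v=0<\lambda$. There the shadowing of (\ref{h})
in a rescaled nucleus is always {\em stronger than total}. For $N$ large enough
the limit is exactly $A^{-2/3}$, the value given by a single front with
$h\propto k_\perp^2/Q_s^2$, and the same is true on each ray $v<v_0$. On a ray
$v>v_0$, $\gamma_*$ approaches the BFKL saddle point $\chi'(\gamma_*)=v$, which
gives partial shadowing as $v\downarrow v_0$. Each value
$-1<\gamma_*<\gamma_0$, total shadowing included, is therefore taken inside a
wedge around the saturation line which closes as $N\to\infty$. The cumulants
of~\cite{BDMM,MSX} offer a phenomenological description of $\omega$ in this
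wedge, which we neither use nor prove.

These theorems concern lattice evolutions at fixed coupling and at one impact
parameter. We have not derived them from the Pomeron loop hierarchy with its
impact parameter dependence. The error bounds are not uniform in $N$ and
$\delta$, so they do not say at which energy the limit is reached. A running
coupling produces total shadowing by itself~\cite{IIT,ITrun} and was found
numerically to postpone the effects of fluctuations~\cite{DIPST}. It is not
covered here.

\appendix

\section{The Regge pole}\label{appA}

We prove Theorem~\ref{T1} with the tilted transfer operator familiar from Markov
additive processes~\cite{NN}. The main step is to show that this operator is
compact for every $\gamma<1$.

By (\ref{H1}), $X$ jumps up by $d$ at a rate at most $Ce^{-d}$. By (\ref{H3}),
$L$ jumps down by bounded amounts at a bounded rate. Thinning therefore gives
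independent increasing compound Poisson processes $J$ and $J'$, whose laws do not
depend on the initial event, such that for $s\le t$
\begin{equation}
X_t-X_s\le J_t-J_s\ ,\qquad L_s-L_t\le J'_t-J'_s\ .
\label{dom}
\end{equation}
Here $\langle e^{\beta J_t+\theta J'_t}\rangle<\infty$ for all $\beta<1$ and all
$\theta$. These bounds confine the process to finitely many events in a finite
time, so it does not explode. They also provide the integrability needed for the
evolution equations of the averages used below.

\begin{lemma}\label{L1}
For fixed $t,k>0$, the probability that both $X_t\ge X_0-k$ and $L_t\le L_0+k$
tends to zero as $W_0\to\infty$, uniformly in the initial event.
\end{lemma}

\noindent{\em Proof.} Fix $\epsilon>0$. The probability increases with $k$, so we
may take $k$ so large that $J_t,J'_t\le k$ except with probability $\epsilon$.
Apart from this exception, $X_t\ge X_0-k$ and (\ref{dom}) imply
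\begin{equation}
X_s\ge X_0-2k\ ,\qquad L_s\ge L_0-k\qquad\mbox{for all }s\le t\ .
\label{stay}
\end{equation}

Let $I$ be the set of bins strictly between $L_0+k+\delta$ and $X_0-2k$. As long
as the bounds (\ref{stay}) hold, an empty bin of $I$ becomes occupied at a rate at
least $c$, by (\ref{H2}). An occupied bin becomes empty at a rate at most $C$, by
(\ref{H3}). The occupancies thus dominate independent two-state chains with these
rates, started empty. Each chain is occupied throughout $[t/2,t]$ with a fixed
positive probability. For any given $j$, at least $j$ chains do so except with
probability $\epsilon$, once $W_0$ is large.

Let $H$ count the white cells in the bins of $[L_0-k,L_0+k+\delta]$. Both $H$ and
its rate of increase are bounded by constants depending on $k$ but not on $j$ or
$W_0$. While $j$ bins of $I$ are occupied, a positive $H$ decreases at a rate at
least $cj$, by (\ref{H2}). Compare $H$ with a birth and death chain started from
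its maximal value at time $t/2$. For $j$ large, the probability that the
preceding conditions all hold and $H_t>0$ is less than $\epsilon$.

Finally, $H_t=0$ and $L_t\ge L_0-k$ imply $L_t>L_0+k$. The probability in the
lemma is therefore at most $3\epsilon$ for large $W_0$. $\square$

\medskip
{\em Compactness.} The {\em shape} $\xi$ of an event is its translate with $X=0$.
Let $o$ be the step shape, which has $W=0$. For $\theta>0$, let ${\cal B}$ be the
Banach space of functions of the shape with $e^{-\theta W}f\to0$ as $W\to\infty$,
normed by $\|f\|=\sup e^{-\theta W}|f|$. Its dual consists of the measures with
$\sum_\xi e^{\theta W}|\mu(\xi)|<\infty$. For $z=\gamma+i\nu$ with
$0<\beta\equiv\gamma+\theta<1$, define the semigroup
\[
(K_z^tf)(\xi)=\left\langle e^{z(X_t-X_0)}f(\xi_t)\right\rangle_{\xi_0=\xi}\ .
\]
Every $\gamma<1$ is covered by some choice of $\theta$. We have
\[
\fl e^{-\theta W_0}|(K_z^tf)(\xi_0)|\le\|f\|\,\langle Z\rangle\ ,\qquad
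Z=e^{\beta(X_t-X_0)-\theta(L_t-L_0)}\le e^{\beta J_t+\theta J'_t}\ .
\]
Hence $K_z^t$ is bounded, locally uniformly in $z$ and $t$, and is analytic in
$z$. Unless both inequalities of Lemma~\ref{L1} hold, the bound on $Z$ gains a
factor $e^{-k\min(\beta,\theta)}$. The lemma and the integrability of that bound
give $\langle Z\rangle\to0$ as $W_0\to\infty$. Only finitely many shapes have a
width below a given value. So for $t>0$, $K_z^t$ maps ${\cal B}$ into itself and
is a norm limit of finite rank operators. It is therefore compact.

{\em The leading eigenvalue.} By (\ref{H1}) and (\ref{H2}), every possible gain
has a positive rate. Any shape $\xi'$ can thus be reached from any $\xi$, with
any sufficiently large displacement. For real $\gamma$ all matrix elements of
$K^1_\gamma$ are consequently positive. Since two consecutive displacements
occur,
\begin{equation}
|K^1_{\gamma+i\nu}(\xi,\xi')|<K^1_\gamma(\xi,\xi')\qquad
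\mbox{for }0<|\nu|\le\pi/\delta\ .
\label{strict}
\end{equation}
The spectral radius of $K^1_\gamma$ is at least $K^1_\gamma(o,o)>0$. Call it
$e^{\omega(\gamma)}$. By the Krein--Rutman theorem~\cite{KR}, a non-zero spectral
radius of a compact positive operator is an eigenvalue with non-negative right
and left eigenvectors. These eigenvectors, $f_\gamma$ and $\mu_\gamma$, are
strictly positive because the matrix is. We normalize them by
$f_\gamma(o)=\mu_\gamma(f_\gamma)=1$.

Suppose that $K^1_{\gamma+i\nu}f=Ef$ with $f\ne0$ and $|\nu|\le\pi/\delta$. Apply
$\mu_\gamma$ to $|E||f|\le K^1_\gamma|f|$. This gives $|E|\le e^{\omega(\gamma)}$.
By (\ref{strict}) and the triangle inequality, equality requires that $\nu=0$ and
that $f$ have a constant phase, in which case $E=e^{\omega(\gamma)}$. Such an $f$
has $\mu_\gamma(f)\ne0$, which excludes both a second eigenvector and a Jordan
block. By compactness, the rest of the spectrum lies in a strictly smaller disc.

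Analytic perturbation theory~\cite{Kato} continues $\omega$, $f$ and $\mu$ to a
complex neighbourhood of the real interval. For small $\nu_0$ it gives, in
operator norm and locally uniformly in $\gamma$,
\begin{equation}
K_z^t=e^{t\omega(z)}f_z\otimes\mu_z+O(e^{t\omega(\gamma)-ct})\ ,\qquad
|\nu|\le\nu_0\ .
\label{gap}
\end{equation}
For $\nu_0\le|\nu|\le\pi/\delta$ the same holds with the first term omitted, by
upper semicontinuity of the spectral radius. Non-integer $t$ is included, because
$K_z^s$ commutes with $K_z^1$, is bounded for $s\le1$, and so multiplies $f_z$ by
$e^{s\omega(z)}$. The matrix elements of (\ref{gap}) show that $\omega$, $f$ and
$\mu$ do not depend on $\theta$. Conservation of probability gives $\omega(0)=0$
and $f_0=1$, and $\mu_0$ is the stationary law of the shape.

{\em The moments.} Write $V_z=e^{zX}F_z(\xi)$. Since $g_x$ vanishes outside
$[L,X]$ and $|g_x|\le1$, we have $|F_z|\le(1+W/\delta)\max(1,e^{-\gamma W})$.
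Thus $F_z\in{\cal B}$, and it is analytic in $z$. Applying (\ref{gap}) and
averaging over the initial ensemble gives (\ref{pole}), with
\[
\Pi(z)=\mu_z(F_z)\ ,\qquad
r_B(z)=\left\langle e^{zX_0}f_z(\xi_0)\right\rangle_B\ .
\]
The last average exists because
$|e^{zX_0}|e^{\theta W_0}=e^{\beta X_0-\theta L_0}$. Clearly $r_B(\gamma)>0$,
$r_B(0)=1$, and a shift by $\Delta$ multiplies $r_B$ by $e^{\gamma\Delta}$. Also
$\Pi(\gamma)>0$ and $\Pi(0)=1$, because $V_0=1$ and
\begin{equation}
\fl V_\gamma=(1-e^{-\gamma\delta})\sum_xe^{\gamma x}T_x\quad(\gamma>0)\ ,\qquad
V_\gamma=(e^{-\gamma\delta}-1)\sum_xe^{\gamma x}S_x\quad(\gamma<0)\ .
\label{VTS}
\end{equation}
The bound on $F_z$ also holds with $|g_x|$ in place of $g_x$. Hence
$G_B(x)\equiv\langle g_x\rangle_B$ obeys
\begin{equation}
|G_B(x)|\le Ce^{t\omega(\gamma)-\gamma x}\ ,
\label{Chernoff}
\end{equation}
locally uniformly in $\gamma<1$. So does the probability that $X_t=x$.

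{\em Convexity.} Start from the step at $X_0=0$ and weight the paths up to an
integer time $n$ by $e^{\gamma X_n-n\omega(\gamma)}f_\gamma(\xi_n)$. The shapes at
integer times then form an irreducible Markov chain with stationary law
$f_\gamma\mu_\gamma$. Given these shapes, the increments of $X$ are independent.
Each transition $o\to o$ contributes a fixed positive conditional variance, and
the mean number of such transitions grows linearly. So ${\rm Var}\,X_n\ge cn$. On
the other hand, by (\ref{gap}) and Cauchy's formula,
\[
{\rm Var}\,X_n=\partial_z^2\ln(K_z^nf_\gamma)(o)\big|_{z=\gamma}
=n\,\omega''(\gamma)+O(1)\ .
\]
Thus $\omega''>0$. Lastly, for $0<\gamma<1$, conditions (\ref{H1}) and (\ref{H3})
give
\[
\partial_t\langle e^{\gamma X}\rangle\ge
\Big[c\sum_{d=\delta,2\delta,\ldots}e^{-d}(e^{\gamma d}-1)-C\Big]
\langle e^{\gamma X}\rangle\ .
\]
The bracket is a lower bound on $\omega(\gamma)$ and diverges as $\gamma\to1$.
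Hence $\omega'$ diverges too. $\square$

\section{The ratio $R_{pA}$}\label{appB}

We prove Theorem~\ref{T2}. By (\ref{w}), the sum
$\hat w_\rho(z)=\sum_xw(\rho-x)e^{z(\rho-x)}$ is analytic for $-\eta<\gamma<1$.
On compact sets it is bounded uniformly in $\rho$, and for real $z$ it is bounded
away from zero. Fourier inversion on the lattice gives
\[
\langle h_B(\rho)\rangle=\delta\int_{-\pi/\delta}^{\pi/\delta}\frac{d\nu}{2\pi}\,
e^{-z\rho}\,\hat w_\rho(z)\,\langle V_z\rangle_B\ ,\qquad z=\gamma+i\nu\ .
\]
Choose $\gamma$ with $\omega'(\gamma)=\rho/t$ and insert (\ref{gap}). The error
term and the region $|\nu|>\nu_0$ are exponentially suppressed. For
$|\nu|\le\nu_0$ we have ${\rm Re}\,\omega(z)\le\omega(\gamma)-c\nu^2$, and
Laplace's method yields
\begin{equation}
\fl\langle h_B(\rho)\rangle=\hat w_\rho(\gamma)\,\Pi(\gamma)\,r_B(\gamma)\,
\Phi(\rho)\,[1+O(1/t)]\ ,\qquad
\Phi(\rho)=\frac{\delta\,e^{t\omega(\gamma)-\gamma\rho}}
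{\sqrt{2\pi t\,\omega''(\gamma)}}\ .
\label{saddle}
\end{equation}
This is uniform for $\gamma$ in compact subsets of $(-\eta,1)$. Every factor but
$r_B$ cancels in (\ref{R}), which proves (\ref{main}) with error $O(1/t)$. The
same calculation gives
\begin{equation}
G_B(x)=\Pi(\gamma)\,r_B(\gamma)\,\Phi(x)\,[1+O(1/t)]\ ,\qquad
\omega'(\gamma)=x/t\ ,
\label{local}
\end{equation}
now uniformly for $\gamma$ in compact subsets of $(-\infty,1)$.

{\em Uniformity in $v$.} Put $x_*=t\omega'(\gamma_*)\ge\rho$ and
${\cal E}=e^{t\omega(\gamma_*)-\gamma_*\rho}$. Split the sum
$\langle h_B\rangle=\sum_xw(\rho-x)G_B(x)$ at $|x-x_*|=k\sqrt{t\ln t}$. In the
inner part, (\ref{local}) shows that $G_p>0$ and
\[
\frac{G_A(x)}{G_p(x)}=\frac{r_A(\gamma_*)}{r_p(\gamma_*)}
\left[1+O\left(\sqrt{\ln t/t}\,\right)\right].
\]
At the first bin $x\ge x_*$ we have $w(\rho-x)\ge c\,e^{-\gamma_*(\rho-x)}$,
because either $\gamma_*=-\eta$ or $0\le x-\rho<\delta$. By (\ref{local}), this
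bin alone contributes at least $c\,{\cal E}/\sqrt t$.

In the outer part use $w(u)\le C(1+|u|)e^{-\gamma_*u}$, together with
(\ref{Chernoff}) at $\gamma=\gamma_*\pm s$. Here $s=\sqrt{\ln t/t}$ and the sign
is that of $x-x_*$. Each term is at most
\[
C(1+|\rho-x|)\,{\cal E}\exp(Cs^2t-s|x-x_*|)\ .
\]
Their sum is $O({\cal E}\,t^{C'-k})$ with $C'$ independent of $k$. For $k$ large
it is negligible, and (\ref{main}) follows. Equation (\ref{power}) is the case
$r_A=e^{\gamma\Delta}r_p$.

{\em The ensembles.} Let $y=x-\lambda t$ and $|y|\le\epsilon t$, with $\epsilon$
small. The other values of $X_t$ have exponentially small total probability, by
the analogue of (\ref{Chernoff}). Replace $F_z$ in the derivation of
(\ref{local}) by any function $F$ of the shape with $|F|\le1$. Since
$\|F\|\le1$, we get, uniformly in $F$,
\[
\langle F(\xi_t)\,{\bf 1}_{X_t=x}\rangle_B
=r_B(\gamma)\,\Phi(x)\,[\mu_\gamma(F)+O(1/t)]\ .
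\]
Subtracting the two targets and maximizing over $F$ gives
\begin{eqnarray*}
\sum_\xi|P_A(x,\xi)-P_p(x,\xi)|
&=\Phi(x)\left[\,|r_A(\gamma)-r_p(\gamma)|\,\mu_\gamma(1)+O(1/t)\right]\\
&=\Phi(x)\left[\,|r_A'(0)-r_p'(0)|\,\frac{|y|}{Dt}
+O\left(\frac1t+\frac{y^2}{t^2}\right)\right].
\end{eqnarray*}
Now $\Phi(x)=\delta\,(2\pi Dt)^{-1/2}\exp[-y^2/2Dt+O(|y|/t+|y|^3/t^2)]$, so
$\sum_x\Phi(x)|y|=\sqrt{2Dt/\pi}+O(1)$. Summing over $x$ and dividing by two
gives (\ref{TV}). $\square$

\section{The stochastic BK evolution}\label{appC}

{\em The rates.} The rounding is unbiased and never reverses a sign, so $a$ and
$|a|$ average over $U$ to $a_0$ and $|a_0|$. At large $\ell$ we have
$a_0=O(e^{-\ell/2})$, and the average of $a_0$ over $\phi$ vanishes by
harmonicity. Hence
\begin{equation}
\int dM\,|a|<\infty\ ,\qquad M(a\ne0)<\infty\ ,\qquad\int dM\,a=0\ .
\label{mean}
\end{equation}
Also $a\le b$, $a\le d_0\equiv\ln4+\delta$, and $M(b\le d)<\infty$ for every $d$.
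The condition $a_0<-d$ confines $e^{-\ell/2+i\phi}$ to a disc of radius
$e^{-d/2}$ around $1$. For lattice values $d>0$, $M(a=-d)$ therefore lies between
two positive multiples of $e^{-d}$. In the half disc $|\zeta|\le1$,
${\rm Re}\,\zeta\le0$ we have $|\zeta|\le|1-\zeta|\le2$. This region gives
$a_0+\ell=-\ln|\zeta|^2$ a density of at least $1/8$ on $[0,\infty)$, so
$M(b=d)\ge\delta/16$ for lattice values $d\ge0$.

The update rule gives the finite rates
\begin{eqnarray*}
q_x^+&=(N-n_x)\left[\int_{a\ne0}dM\,(1-S_{x+a}S_{x+b})
+\int_{a=0}dM\,T_{x+b}\right],\\
q_x^-&=n_x\int_{a\ne0}dM\,S_{x+a}S_{x+b}\ ,
\end{eqnarray*}
from which (\ref{BK}) follows. For $x>X$ they satisfy
$M(a=X-x)\le q^+_x\le N\,M(a\le X-x)$, which is (\ref{H1}). For $n_x<N$,
$q_x^+\ge\int dM\,T_{x+b}\ge(\delta/16N)\sum_{y\ge x}n_y$, which is (\ref{H2}).
Condition (\ref{H3}) follows from $M(a\ne0)<\infty$ and $a\le d_0$.

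{\em The speed.} The quantity $\Sigma=\sum_xx\,g_x=\partial_\gamma V_\gamma|_0$ has
mean $\lambda t+O(1)$, by (\ref{gap}). A gain or a loss changes it by
$\pm\delta/N$. Since $\delta\sum_x(T_{x+a}-T_x)=-a$, (\ref{BK}) and (\ref{mean})
give
\[
\partial_t\langle\Sigma\rangle
=\delta\int dM\sum_x\langle S_{x+a}T_{x+b}\rangle\ .
\]
The right-hand side is the average of a non-negative function of the shape. This
function is positive whenever a white cell lies to the left of a black one. Such
shapes have positive stationary probability, so $\lambda>0$.

{\em Upper bound in (\ref{weak}).} Dropping the non-linear term of (\ref{BK}) and
using (\ref{VTS}) gives $\omega\le\chi$ on $(0,1)$. By convexity
$\omega(\gamma)/\gamma$ is increasing. Hence $\omega(\gamma)/\gamma\le v_0$ for
all $\gamma\le\gamma_0$, negative values included.

{\em Reduction to a branching random walk.} Modify the updates by ignoring the
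smaller daughter when $\ell>\Lambda$. With the same random choices, this can only
whiten cells. Each cell now has finitely many non-trivial updates per unit time.
Trace a cell backwards through them, as in the duality of additive
processes~\cite{Harris}. The result is a dipole cascade in which two dipoles
merge when they land in the same cell. Measure displacements in this cascade
towards smaller $x$, and let $m_t$ be the largest one.

Starting from the step at $X=0$, a cell of bin $x$ is black at time $t$ in the
modified process exactly when $m_t\ge x$. So the original process has
$\langle T_x\rangle\ge P(m_t\ge x)$. By (\ref{VTS}),
$\langle V_\gamma\rangle\ge\langle e^{\gamma m_t}\rangle$ for $\gamma>0$, with the
reverse inequality for $\gamma<0$. Keeping only the descendants of the extreme
dipole shows that $m_{t+s}\ge m_t+m'_s$, where $m'$ is an independent copy of
$m$. For either sign of $\gamma$ and every $t>0$ we conclude that
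$\omega(\gamma)/\gamma\ge(\gamma t)^{-1}\ln\langle e^{\gamma m_t}\rangle$.

At fixed $t$ and $\Lambda$, the probability of a merger vanishes as $N\to\infty$.
So $m_t$ tends in law to the maximum $\bar m_t$ of the branching random walk
without mergers. Call the line of larger daughters the {\em spine}, and let
$B_t$ be the sum of its backward steps. These steps are at most $d_0$ and occur
at a finite rate. Thus $\langle e^{\theta B_t}\rangle=e^{C(\theta)t}$ for all
$\theta>0$, independently of $N$ and $\Lambda$, and $m_t\ge-B_t$. Fatou's lemma
for $\gamma>0$, and uniform integrability for $\gamma<0$, now give
\begin{equation}
\liminf_{N\to\infty}\frac{\omega(\gamma)}{\gamma}\ge
\frac{1}{\gamma t}\ln\langle e^{\gamma\bar m_t}\rangle
\qquad\mbox{for all }t,\Lambda>0\ .
\label{BRW}
\end{equation}

We use the Hammersley--Kingman--Biggins theorem~\cite{Biggins}. Consider a
supercritical branching random walk that never dies out, and let
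$e^{\psi(\gamma)}$ be the mean of $\sum_ie^{\gamma y_i}$ over the displacements
$y_i$ of the children. If $\psi$ is finite for some $\gamma>0$, the maximal
displacement after $n$ generations is almost surely
$n\inf_{\gamma>0}\psi(\gamma)/\gamma+o(n)$. Our walk, observed at time intervals
$\tau$, has $\psi=\tau\chi_\Lambda$, where
\[
\chi_\Lambda(\gamma)=\int dM\,
(e^{-\gamma a}-1+{\bf 1}_{\ell\le\Lambda}\,e^{-\gamma b})
\]
increases to $\chi$ as $\Lambda\to\infty$. For $\kappa\ge0$ put
$v_\Lambda(\kappa)=\inf_\gamma(\chi_\Lambda+\kappa)/\gamma$. The minimized
functions are continuous and diverge at both ends of $(0,1)$. Hence
$v_\Lambda(\kappa)$ increases to $\min_\gamma(\chi+\kappa)/\gamma$.

{\em The case $\gamma>\gamma_0$.} Take $\kappa=\gamma\chi'(\gamma)-\chi(\gamma)>0$,
for which $v_\Lambda(\kappa)\to\chi'(\gamma)$. Duplicate every dipole at the times
$0,\tau,2\tau,\ldots$, with $\tau=\ln2/\kappa$. The enlarged walk has speed
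$v_\Lambda(\kappa)$. Up to time $t=n\tau$ it is the union of $2^n=e^{\kappa t}$
copies of the original walk, obtained by keeping, at each duplication, either
all first or all second duplicates. For large $n$ the union bound gives
\[
P\left(\bar m_t\ge(v_\Lambda(\kappa)-\epsilon)t\right)\ge e^{-\kappa t}/2\ .
\]
Insert this in (\ref{BRW}) and let $t\to\infty$, $\Lambda\to\infty$ and
$\epsilon\to0$. We obtain
$\liminf\omega(\gamma)\ge\gamma\chi'(\gamma)-\kappa=\chi(\gamma)$.

{\em The case $\gamma=-\theta<0$.} Fix a small $\epsilon>0$. Up to time
$\epsilon t$ the spine emits a Poisson number of smaller daughters, with mean
$\Lambda\epsilon t$. Each is born at most $\Lambda+\delta$ behind the spine and
starts an independent copy of the walk. For large $t$, each copy advances by at
least $(v_\Lambda(0)-\epsilon)(1-\epsilon)t$ by time $t$ with probability at least
$1/2$. This follows from the theorem above, with the spine of the extreme dipole
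used to interpolate between integer times. All copies fail with probability at
most $e^{-\Lambda\epsilon t/2}$. In that case we use $\bar m_t\ge-B_t$ and the
Cauchy--Schwarz inequality. Altogether,
\[
\langle e^{-\theta\bar m_t}\rangle\le
e^{\theta(\Lambda+\delta)+C(\theta)\epsilon t
-\theta(v_\Lambda(0)-\epsilon)(1-\epsilon)t}
+e^{C(2\theta)t/2-\Lambda\epsilon t/4}\ .
\]
Let $t\to\infty$, then $\Lambda\to\infty$, then $\epsilon\to0$ in (\ref{BRW}).
This gives $\liminf\omega(\gamma)/\gamma\ge v_0$ for $\gamma<0$, and by
monotonicity for all $\gamma\le\gamma_0$.

Together with the upper bound, the two cases prove (\ref{weak}). The limit is
differentiable because $\chi'(\gamma_0)=v_0$, so convexity implies the
convergence of $\omega'$. $\square$

For the finite $N$ corrections to upper large deviations in related branching
models with coalescence, see~\cite{DS}.

\section*{References}
\begin{thebibliography}{99}

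\bibitem{Mueller}
A.~H.~Mueller, Nucl.\ Phys.\ A {\bf 724} (2003) 223.

\bibitem{IIT}
E.~Iancu, K.~Itakura and D.~N.~Triantafyllopoulos,
Nucl.\ Phys.\ A {\bf 742} (2004) 182.

\bibitem{MS}
A.~H.~Mueller and A.~I.~Shoshi, Nucl.\ Phys.\ B {\bf 692} (2004) 175.

\bibitem{IMM}
E.~Iancu, A.~H.~Mueller and S.~Munier, Phys.\ Lett.\ B {\bf 606} (2005) 342.

\bibitem{IT}
E.~Iancu and D.~N.~Triantafyllopoulos, Nucl.\ Phys.\ A {\bf 756} (2005) 419.

\bibitem{KSX}
M.~Kozlov, A.~I.~Shoshi and B.-W.~Xiao, arXiv:0706.3998; arXiv:hep-ph/0612053.

\bibitem{IMS}
E.~Iancu, C.~Marquet and G.~Soyez, arXiv:hep-ph/0605174.

\bibitem{MSX}
C.~Marquet, G.~Soyez and B.-W.~Xiao, arXiv:hep-ph/0606233.

\bibitem{BDMM}
E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier,
Phys.\ Rev.\ E {\bf 73} (2006) 056126.

\bibitem{MM}
A.~H.~Mueller and S.~Munier, arXiv:1405.3131.

\bibitem{Levin}
E.~Levin, arXiv:2502.01712.

\bibitem{EGM}
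R.~Enberg, K.~Golec-Biernat and S.~Munier, Phys.\ Rev.\ D {\bf 72} (2005) 074021.

\bibitem{LT}
E.~Levin and K.~Tuchin, Nucl.\ Phys.\ B {\bf 573} (2000) 833.

\bibitem{ITrun}
E.~Iancu and D.~N.~Triantafyllopoulos, arXiv:0707.0204.

\bibitem{DIPST}
A.~Dumitru, E.~Iancu, L.~Portugal, G.~Soyez and D.~N.~Triantafyllopoulos,
JHEP {\bf 0708} (2007) 062.

\bibitem{NN}
P.~Ney and E.~Nummelin, Ann.\ Probab.\ {\bf 15} (1987) 561.

\bibitem{KR}
M.~G.~Krein and M.~A.~Rutman, Uspekhi Mat.\ Nauk {\bf 3} (1948) no.~1, 3.

\bibitem{Kato}
T.~Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1966), ch.~VII.

\bibitem{Harris}
T.~E.~Harris, Ann.\ Probab.\ {\bf 6} (1978) 355.

\bibitem{Biggins}
J.~D.~Biggins, Adv.\ Appl.\ Probab.\ {\bf 8} (1976) 446;
Z.~Shi, {\em Branching Random Walks}, Lecture Notes in Math.\ {\bf 2151}
(Springer, 2015).

\bibitem{DS}
B.~Derrida and Z.~Shi, arXiv:1601.04652.

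\end{thebibliography}
\end{document}
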